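# The pseudo-triangulation polytope for degenerate and non-stretchable configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rote, Santos and Streinu proved that the pointed non-crossing graphs on a planar point set in general position are the faces of a simple polyhedron. We remove the general position hypothesis and give explicit inequalities. This proves the conjecture of Bapat and Pilaud that the wiggly complex of every planar point set is polytopal. We then extend the theorem to all pseudo-configurations obtained by perturbing each line of a point set independently. These give $2^{\Omega(d^2)}$ combinatorial types of pseudo-triangulation polytopes in even dimension $d$, whereas point sets in general position give only $2^{O(d\log d)}$.

## 1. Introduction

Let $P=\{p_1,\dots,p_n\}\subset\mathbb R^2$ with $n\ge3$ and $p_i=(x_i,y_i)$. After a rotation we assume $x_1<\dots<x_n$.

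A *wiggly arc* follows the segment between two points of $P$ and passes above or below each point of $P$ inside that segment. We encode it by the set $\alpha\subseteq[n]$ consisting of its endpoints and the points it passes above. Thus arcs are the collinear subsets of size at least two. Let $E(\alpha)$ be the set of pairs of consecutive elements of $\alpha$.

The pointed non-crossing sets of arcs form a simplicial complex $K(P)$, defined precisely in Section 2. The *external* arcs, which run around the convex hull, belong to every maximal face. Deleting them gives the *wiggly complex* $W(P)$. In general position, arcs are ordinary edges and the maximal faces of $K(P)$ are the pointed pseudo-triangulations.

### Previous results

* Rote, Santos and Streinu [RSS] proved that $W(P)$ is the boundary complex of a simplicial polytope when **no three points are collinear**.
* Orden and Santos [OS] extended that construction to non-pointed graphs. They also allow collinear points, but with straight edges only, which gives a different complex.
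* Bapat and Pilaud [BP] proved that $W(P)$ is polytopal when **all points are collinear**, and conjectured this for every $P$.
* For arbitrary $P$, Bapat, Deopurkar and Licata [BDL] proved that the subcomplex $K^*(P)$ of faces missing at least one external arc is a piecewise-linear sphere, their "sphere of spherical objects".
* For non-stretchable configurations without collinearities, the duality of Pilaud and Pocchiola [PP] makes polytopality an instance of the Knutson–Miller question on subword complexes [KM]. That question was recently answered for double-root-free complexes [BGS, Li]. This hypothesis excludes two pseudo-triangles sharing two edges, which happens at any interior vertex of degree two.

### New results

**Theorem A.** *Let $P$ be any set of $n\ge3$ points in the plane, with $b$ external arcs. Choose $\theta>0$ sufficiently small, put $q_i=(x_i,\,y_i-\theta x_i^2)$, and then choose $\tau>0$ sufficiently small. Consider the inequalities*
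$$
\sum_{ij\in E(\alpha)}\Big(\langle q_i-q_j,\,v_i-v_j\rangle-\det(q_i,q_j)^2\Big)\ \ge\ \tau\sum_{\substack{i,j\in\alpha\\ i<j}}2^{\,i-j},
$$
*one for each arc $\alpha$, on the space of velocities $v\in(\mathbb R^2)^n$ modulo the trivial motions of $(q_i)$.*

1. *They define a simple polyhedron of dimension $2n-3$. Sending a nonempty face to its set of tight arcs is an inclusion-reversing bijection onto $K(P)$.*
2. *The face on which all external arcs are tight is the unique maximal bounded face. It is a simple polytope of dimension $2n-3-b$, and $W(P)$ is the boundary complex of its polar.*

This proves the Bapat–Pilaud conjecture. It also shows that $K^*(P)$ is polytopal, since it is the join of $W(P)$ with the boundary of a simplex.

The second result goes beyond point sets. For each line $\ell$ spanned by $P$, choose an arbitrary function $\eta_\ell$ on the points of $P$ in $\ell$. No agreement is required where lines meet. Orient each non-collinear triple as in $P$, and orient each triple in $\ell$ as the corresponding points $(x_i,\eta_\ell(i))$, which may again be collinear. We call the resulting order type a *linewise perturbation* of $P$.

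Taking all $\eta_\ell=0$ gives $P$ itself. Perturbing one line of the Pappus configuration gives the non-Pappus configuration.

**Theorem B.** *For every linewise perturbation of every planar set of $n\ge 3$ points, there is a polyhedron with properties 1 and 2 of Theorem A for the complexes $K$ and $W$ of that perturbation.*

**Corollary C.** *Pseudo-configurations of $n$ points with triangular hull and no collinear triple have at least $2^{n^2/6-O(n\log n)}$ combinatorially distinct pseudo-triangulation polytopes, all of dimension $2n-6$. At most $2^{O(n\log n)}$ of them are combinatorially equivalent to a polytope of [RSS].*

We do not settle polytopality for all pseudo-configurations.

Section 3 converts a polyhedron for a particular generic perturbation of a configuration into one for the configuration itself. Its exchange argument is modelled on the coherent routes of Danilov, Karzanov and Koshevoy [DKK]. Section 4 glues together inequalities of [RSS] taken from different point sets. Wall-crossing homeomorphisms like those used there appear, for real point sets, in [BDL], and the device of adding exterior points appears in [OS].

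## 2. Setting

### 2.1. Slope systems

A *slope system* on $[n]$ is a family of real numbers $s_{ij}=s_{ji}$, $i\ne j$, such that for all $i<j<k$ either $s_{ij}=s_{ik}=s_{jk}$, or $s_{ik}$ lies strictly between $s_{ij}$ and $s_{jk}$. The slopes of a point set form one. In general, slope systems encode allowable sequences, and hence pseudo-configurations of points [GP1].

The *direction* from $r$ to $k$ is $d_{rk}=\operatorname{sign}(k-r)\,(1,s_{rk})$. The *orientation* of $(r,k,l)$ is the sign of $\det(d_{rk},d_{rl})$. The three slopes of any triple are those of three actual points, so orientation is alternating. The family of all orientations is the *order type*. The system is *simple* if no orientation is zero.

A *line* is a maximal set in which all triples have orientation zero. Two points lie on a unique line $\ell$, and all pairs in $\ell$ have the same slope $s_\ell$.

For $t\in\mathbb R$, write $i<_tj$ if $(j-i)(s_{ij}-t)>0$. On each triple this is the order by $y-tx$ of three actual points, so it is a linear order with ties. A line $\ell$ is a tie class of $<_{s_\ell}$. Larger points are *above* $\ell$ and smaller points are *below* it. The definition gives the following monotonicity property.

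**(M)** Along a line $m\neq\ell$, the position relative to $\ell$ changes monotonically. If $m$ meets $\ell$ in $r$, the points of $m$ before $r$ and those after $r$ lie strictly on opposite sides of $\ell$.

To describe a linewise perturbation, put
$$p_i^\ell=p_i+(0,\varepsilon\,\eta_\ell(i)),$$
and let $s_{ij}$ be the slope of $p_i^\ell p_j^\ell$, where $\ell$ is the line of $P$ through $i$ and $j$. For small $\varepsilon>0$ this is a slope system with the order type described in the introduction.

### 2.2. Arcs

An *arc* is a subset $\alpha$ of a line with $|\alpha|\ge2$, and an *edge* is an arc of size two. The *endpoints* of $\alpha$ are $\min\alpha$ and $\max\alpha$. Its *span* consists of the points of its line from $\min\alpha$ to $\max\alpha$. Points of the span other than the endpoints are *inner*. For $k$ in the span, put
$$\alpha(k)=\begin{cases}0&k\text{ is an endpoint},\\ +1&k\text{ is inner and }k\in\alpha,\\ -1&k\notin\alpha.\end{cases}$$

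Two arcs $\alpha,\beta$ *cross* if one of the following holds, possibly after exchanging their names.

* **(C1)** They lie on the same line, and $\alpha(\cdot)-\beta(\cdot)$ takes both a positive and a negative value on the intersection of their spans.
* **(C2)** The endpoints of each lie strictly on opposite sides of the line of the other.
* **(C3)** An endpoint $r$ of $\beta$ is an inner point of the span of $\alpha$, and the other endpoint of $\beta$ lies above the line of $\alpha$ if $\alpha(r)=+1$, or below it if $\alpha(r)=-1$.

For point sets, these are exactly the cases in which the two curves must cross.

A set of arcs is *pointed* if, for every $r$, the directions from $r$ of its arcs with endpoint $r$ lie in an open half-plane. Two arcs on a line *abut* if one starts where the other ends. Abutting arcs are not pointed.

Let $K(s)$ be the complex of pointed non-crossing sets of arcs. It depends only on the order type of $s$.

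If no point lies above a line $\ell$, the arc $\ell$ is *external*. If no point lies below $\ell$, the arc $\{\min\ell,\max\ell\}$ is external. Let $H(s)$ be the set of external arcs.

By (C1)–(C3) and (M), an external arc crosses nothing. All directions from one of its endpoints lie in an open half-plane. Hence $K(s)$ is the join of the simplex on $H(s)$ with the complex $W(s)$ of faces containing no external arc.

### 2.3. Realizations

Let $(\delta_\alpha)$ be affine functions on $\mathbb R^{2n-3}$, indexed by the arcs, and let $X=\{z:\delta_\alpha(z)\ge0\text{ for all }\alpha\}$. The *tight set* of $z\in X$ is $\{\alpha:\delta_\alpha(z)=0\}$. We say that these functions *realize* $s$ if:

* **(R1)** the tight sets are exactly the faces of $K(s)$;
* **(R2)** the functions indexed by any face have linearly independent linear parts;
* **(R3)** the face $X_H$ of $X$ on which all external arcs are tight is bounded.

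A realization has properties 1 and 2 of Theorem A. Indeed, $X$ is full-dimensional and simple, and it contains no line by (R3). Its vertices correspond to the maximal faces of $K(s)$, so they all lie in $X_H$. Therefore $X_H$ contains every bounded face.

Given (R2), condition (R1) holds as soon as every tight set is a face and every face is contained in a tight set. This is because independence lets us relax any chosen subset of the tight inequalities.

We use two results of [RSS]. For points $q_i$ in general position, put
$$\delta^q_{ij}(v)=\langle q_i-q_j,v_i-v_j\rangle-\det(q_i,q_j)^2 .$$

**Fact 1** ([RSS, Theorems 3.1 and 3.9]). On velocities modulo trivial motions, the functions $\delta^q_{ij}$ realize the slope system of $q$.

**Fact 2** ([RSS, Lemmas 2.4, 2.6 and 3.10]). For four points in general position and every $v$,
$$
\sum_{i<j}\omega_{ij}\,\delta^q_{ij}(v)=-1,\qquad\text{where }\ \omega_{ij}=\frac1{\det(q_i,q_j,q_k)\det(q_i,q_j,q_l)} .
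$$
Here $k,l$ are the other two indices, and the determinant of three points is twice their signed area. The negative coefficients are those of the two diagonals if the points are in convex position, and those of the three edges at the interior point otherwise.

## 3. Removing collinearities

Let $s$ be any slope system. Fix reals $x_1<\dots<x_n$ and a sufficiently small $\theta>0$, and put
$$s^+_{ij}=s_{ij}-\theta(x_i+x_j).$$
This is a simple slope system. Nonzero orientations are unchanged. If $i<j$ and $k$ is collinear with them in $s$, then in $s^+$ the point $k$ lies above $ij$ exactly when $i<k<j$. If $s$ comes from $P$, then $s^+$ comes from the points $q_i$ of Theorem A.

We will show that a realization of $s^+$ yields one of $s$. In this section, lines and sides refer to $s$ unless stated otherwise. For a set $F$ of arcs, put $E(F)=\bigcup_{\alpha\in F}E(\alpha)$.

**Lemma 1.**

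1. *Two edges cross in $s^+$ if and only if they cross as arcs of $s$.*
2. *Consider a set of edges at a point $r$. If no two have opposite directions in $s$, it is pointed in $s^+$ if and only if it is pointed in $s$. If two have opposite directions along a line $\ell$, it is pointed in $s^+$ if and only if none of its edges goes to a point above $\ell$.*
3. $H(s^+)\subseteq E(H(s))$.

*Proof.* (1) Edges with a common endpoint cross in neither system. Edges on one line cross, in either system, exactly when their endpoints interleave. If no three of the four endpoints are collinear, their orientations are unchanged.

In the remaining case the edges are $ij$ and $rk$, with $i<j$, with $i,j,r$ on a line $\ell$, and with $k\notin\ell$. By (M), the line $rk$ separates $i$ from $j$ exactly when $i<r<j$. In that case $r$ is above $ij$ in $s^+$. So the edges cross in $s^+$ exactly when $i<r<j$ and $k$ is below $\ell$. This is (C3).

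(2) If there is no opposite pair, then either the directions lie in an open half-plane or three of them positively span the plane. Both conditions survive small perturbations.

Suppose instead that $ri$ and $rj$ lie on $\ell$, with $i<r<j$. Then $s^+_{ri}>s^+_{rj}$. The perturbed direction of an edge going above $\ell$ is a negative combination of the perturbed directions of these two edges, so such an edge destroys pointedness. If there is no such edge, all perturbed directions lie strictly below the line of slope $s_\ell-2\theta x_r$ through the origin.

(3) Let $e$ be an edge on the line $\ell$. If no point is above $e$ in $s^+$, then no point is above $\ell$ and $e$ joins consecutive points of $\ell$. If no point is below $e$ in $s^+$, then no point is below $\ell$ and $e=\{\min\ell,\max\ell\}$. ∎

For $r\in\alpha$ define
$$\lambda_r(\alpha)=\sum_{i\in\alpha,\ i<r}2^{i},\qquad \rho_r(\alpha)=\sum_{j\in\alpha,\ j>r}2^{-j}.$$
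These numbers encode lexicographic orders. We have $\lambda_r(\alpha)>\lambda_r(\beta)$ exactly when the element of the symmetric difference $\alpha\triangle\beta$ nearest to $r$ on its left exists and belongs to $\alpha$. The same holds for $\rho_r$ on the right.

Two arcs on the same line *conflict* if, for some $r\in\alpha\cap\beta$,
$$\big(\lambda_r(\alpha)-\lambda_r(\beta)\big)\big(\rho_r(\alpha)-\rho_r(\beta)\big)<0 .$$

**Lemma 2.** *For arcs $\alpha,\beta$ on one line, the following are equivalent:*

* *(a) they cross or abut;*
* *(b) they conflict, or an edge of $E(\alpha)$ crosses an edge of $E(\beta)$.*

*Proof.* (b)⇒(a). If $ik\in E(\alpha)$ and $jl\in E(\beta)$ with $i<j<k<l$, then $\alpha(j)=-1<\beta(j)$ and $\beta(k)=-1<\alpha(k)$. So the arcs cross.

Now suppose that $\lambda_r(\alpha)>\lambda_r(\beta)$ and $\rho_r(\alpha)<\rho_r(\beta)$, and that the arcs do not abut. Let $i\in\alpha\setminus\beta$ be the largest element of $\alpha\triangle\beta$ less than $r$.

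* If $i>\min\beta$, then $\alpha(i)>\beta(i)=-1$.
* Otherwise $a=\min\beta$ satisfies $i<a\le r$, so $a\in\alpha$. Since the arcs do not abut, $\alpha(a)=1>0=\beta(a)$.

Symmetrically, the inequality for $\rho_r$ gives a point where $\beta$ exceeds $\alpha$. So the arcs cross.

(a)⇒(b). Abutting arcs conflict at their common point.

If the arcs cross, then after possibly exchanging their names we can choose $a<a'$ with $\alpha(a)>\beta(a)$ and $\alpha(a')<\beta(a')$, and with equality at all points of the line strictly between. Then:

* $a\in\alpha$, and either $a\notin\beta$ or $a=\min\beta>\min\alpha$;
* $a'\in\beta$, and either $a'\notin\alpha$ or $a'=\max\alpha<\max\beta$.

If there is an $r\in\alpha\cap\beta$ with $a\le r\le a'$, these statements give $\lambda_r(\alpha)>\lambda_r(\beta)$ and $\rho_r(\alpha)<\rho_r(\beta)$, which is a conflict.

Otherwise $a\notin\beta$, $a'\notin\alpha$, and neither arc has an element strictly between $a$ and $a'$. Then $E(\alpha)$ contains an edge $aj$ with $j>a'$, and $E(\beta)$ contains an edge $ia'$ with $i<a$. These edges cross. ∎

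**Lemma 3.** *A set $F$ of arcs is a face of $K(s)$ if and only if $E(F)\in K(s^+)$ and no two arcs of $F$ conflict.*

*Proof.* We use Lemma 1(1) throughout.

*Necessity.* Let $F\in K(s)$. By Lemma 2, there are no conflicts and no crossings between edges of $E(F)$ on one line.

Suppose that $e\in E(\alpha)$ and $e'\in E(\beta)$ cross, where $\alpha,\beta\in F$ lie on different lines. If the edges cross by (C2), so do the arcs, by (M). Otherwise, say, an endpoint $r$ of $e'$ is inner in the span of $e$. Then $\alpha(r)=-1$ and $e'$ goes below the line of $\alpha$. So $\alpha$ and $\beta$ cross: by (C3) if $r$ is an endpoint of $\beta$, and by (C2) if it is not. Hence $E(F)$ is non-crossing.

Now fix $r$. Suppose some $\alpha\in F$, on a line $\ell$, has $\alpha(r)=+1$. By (C2) and (C3), any arc of $F$ that contains $r$ and is not on $\ell$ has $r$ as an endpoint and goes below $\ell$. By Lemma 1(2), $E(F)$ is pointed at $r$ in $s^+$. If there is no such $\alpha$, the edges of $E(F)$ at $r$ have the directions of the arcs of $F$ with endpoint $r$, and Lemma 1(2) applies again.

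*Sufficiency.* By Lemma 2, arcs of $F$ on one line neither cross nor abut. So the arcs with a given endpoint have no opposite pair of directions. Applying Lemma 1(2) to their end edges shows that $F$ is pointed.

Suppose that $\alpha,\beta\in F$ lie on different lines and cross. If no element of either lies on the line of the other, they cross by (C2). Each then has an edge whose endpoints are strictly separated by the line of the other. These two edges cross, a contradiction.

Otherwise, by (C2), (C3) and (M), we may name the arcs so that some $r\in\beta$ is inner in the span of $\alpha$, and an edge $e'\in E(\beta)$ leaves $r$ on the side given by $\alpha(r)$. If $\alpha(r)=-1$, then $e'$ crosses the edge of $\alpha$ whose span contains $r$. If $\alpha(r)=+1$, then $e'$ and the two edges of $\alpha$ at $r$ are not pointed in $s^+$. Both cases contradict $E(F)\in K(s^+)$. ∎

Define
$$h(\alpha)=\sum_{i,j\in\alpha,\ i<j}2^{i-j}.$$
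For $r\in\alpha$, let $\alpha_{\le r}$ and $\alpha_{\ge r}$ be the parts of $\alpha$ up to $r$ and from $r$ on. Then
$$h(\alpha)=h(\alpha_{\le r})+h(\alpha_{\ge r})+\lambda_r(\alpha)\rho_r(\alpha).$$

If $\alpha$ and $\beta$ conflict at $r$, exchange their tails:
$$\alpha'=\alpha_{\le r}\cup\beta_{\ge r},\qquad \beta'=\beta_{\le r}\cup\alpha_{\ge r}.$$
One of these may be the singleton $\{r\}$. It has no edges and has $h=0$, and we discard it. The exchange preserves the multiset of edges, and
$$
h(\alpha')+h(\beta')-h(\alpha)-h(\beta)=-\big(\lambda_r(\alpha)-\lambda_r(\beta)\big)\big(\rho_r(\alpha)-\rho_r(\beta)\big)>0.\tag{1}
$$

For a weighting $c$ of the arcs, let $\pi(c)=\sum_\alpha c_\alpha\mathbf 1_{E(\alpha)}$ be the induced weighting of the edges.

**Lemma 4.** *For each edge weighting $w\ge0$ there is exactly one $c\ge0$ with $\pi(c)=w$ whose support has no conflict. It maximizes $\sum_\alpha c_\alpha h(\alpha)$ subject to $c\ge0$ and $\pi(c)=w$.*

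*Proof.* The feasible set is compact, and it is nonempty because edges are arcs. By (1), the support of a maximizer has no conflict. It remains to prove uniqueness.

Let $c$ be feasible and free of conflicts, and fix a line $\ell$. For $r\in\ell$, let $M_r(A,j)$ be the total weight of the arcs on $\ell$ that contain $r$, have $A$ as their set of elements less than $r$, and have $j$ as their next element after $r$. We put $j=\infty$ for arcs that end at $r$. We show by induction on $r$ that $w$ determines the matrix $M_r$.

First, $w$ determines its row and column sums.

* The sum of a row $A\ne\emptyset$ is $M_a(A\setminus\{a\},r)$, where $a=\max A$. This is known by induction.
* The sum of a column $j\neq\infty$ is $w_{rj}$.
* The total of the row sums equals the total of the column sums. So we know the difference between the sum of row $\emptyset$ and the sum of column $\infty$. Both are nonnegative, and one is zero because abutting arcs conflict. Hence both are known.

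Order the rows by $\sum_{i\in A}2^i$ and the columns by $2^{-j}$. Since there are no conflicts, the support of $M_r$ is a chain in the product order. A nonnegative matrix supported on a chain is determined by its row and column sums. Indeed, its entry in the first row and first column is the smaller of those two sums, and one continues after deleting an exhausted row or column.

Finally, $c_\alpha=M_r(\alpha\setminus\{r\},\infty)$ for $r=\max\alpha$. ∎

**Corollary 5.** *If every line carrying an external arc of $s$ has only two points, then $W(s)$ and $W(s^+)$ are homeomorphic.*

*Proof.* In this case $H(s)=H(s^+)$, and external edges occur in no other arc. By Lemmas 3 and 4, $\pi$ maps the nonnegative weightings supported on faces of $W(s)$ bijectively onto those supported on faces of $W(s^+)$. Normalizing the total weight gives a continuous bijection between compact Hausdorff spaces. ∎

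**Proposition 6.** *If $(\delta_e)$ realizes $s^+$, then for all sufficiently small $\tau>0$ the functions*
$$D_\alpha=\sum_{e\in E(\alpha)}\delta_e-\tau\,h(\alpha)$$
*realize $s$.*

*Proof.* Let $X$ and $X_\tau$ be the polyhedra defined by the $\delta_e$ and the $D_\alpha$ respectively. Since edges are arcs and $h>0$, we have $X_\tau\subseteq X$.

*Every tight set is a face.* For each non-face $G$ of $K(s^+)$, the linear program $\min_X\sum_{e\in G}\delta_e$ attains its optimum, which is positive by (R1).

Let $F$ be the tight set of a point $z\in X_\tau$. Then $0\le\delta_e(z)\le\tau\max h$ for all $e\in E(F)$. For small $\tau$, independently of $z$, this forces $E(F)\in K(s^+)$. If $\alpha,\beta\in F$ conflicted, (1) would give
$$0\le D_{\alpha'}(z)+D_{\beta'}(z)<D_\alpha(z)+D_\beta(z)=0,$$
where $D$ of a singleton is zero. So $F\in K(s)$ by Lemma 3.

*Every face is contained in a tight set.* Let $F\in K(s)$ and $G=E(F)$. By Lemma 3 there is a point $z_0\in X$ whose tight set is exactly $G$.

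By Lemmas 3 and 4, the weighting $\mathbf 1_F$ maximizes $\sum c_\alpha h(\alpha)$ subject to $c\ge0$ and $\pi(c)=\pi(\mathbf 1_F)$. Linear programming duality gives $y\in\mathbb R^G$ such that
$$\sum_{e\in E(\alpha)}y_e\ge h(\alpha)\quad\text{whenever }E(\alpha)\subseteq G,$$
with equality for $\alpha\in F$.

By (R2) for $s^+$, there is a vector $u$ with $\delta_e(z_0+\tau u)=\tau y_e$ for all $e\in G$ and all $\tau$. At $z_0+\tau u$ we have $D_\alpha\ge0$ whenever $E(\alpha)\subseteq G$, with equality on $F$. For every other arc, $D_\alpha(z_0+\tau u)$ tends to $\sum_{e\in E(\alpha)}\delta_e(z_0)>0$ as $\tau\to0$. So for small $\tau$ this point lies in $X_\tau$, and $F$ is tight there. There are finitely many $F$, so one bound on $\tau$ serves for all.

*(R2).* The vectors $\mathbf 1_{E(\alpha)}$, $\alpha\in F$, are linearly independent. Otherwise, adding a small dependence to $\mathbf 1_F$ would contradict the uniqueness in Lemma 4. The linear parts of the $\delta_e$, $e\in E(F)$, are also independent. Hence so are those of the $D_\alpha$, $\alpha\in F$.

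*(R3).* Let $u$ be a recession direction of the face of $X_\tau$ on which $H(s)$ is tight. The linear part of every $\delta_e$ is nonnegative on $u$, and these values sum to zero over $E(\alpha)$ for each $\alpha\in H(s)$. By Lemma 1(3), they vanish for all $e\in H(s^+)$. Thus $u$ is a recession direction of the bounded face $X_H$, and $u=0$. ∎

**Proof of Theorem A.** Apply Fact 1 to the points $q_i$, and then apply Proposition 6. ∎

For example, three collinear points have arcs $12$, $23$, $13$ and $123$, and $D_{123}=D_{12}+D_{23}-\tau/4$. The bounded face $D_{13}=D_{123}=0$ is a segment whose endpoints correspond to the abutting arcs $12$ and $23$.

## 4. Linewise perturbations

Call $W(s)$ *polytopal* if it is the complex of tight sets of the facet inequalities of a simple polytope. Links of a polytopal complex are polytopal, since they correspond to faces of the polytope.

**Proposition 7.** *Suppose that $n\ge4$, that the convex hull of $P$ is a triangle, and that all other points of $P$ lie in its interior. Let $s$ be a simple linewise perturbation of $P$. Then $W(s)$ is polytopal, with a polytope of dimension $d=2n-6$.*

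*Proof.* For every linewise perturbation of $P$, the external arcs are the three sides of the triangle.

**Step 1: $W(s)$ is homeomorphic to $S^{d-1}$.**

The families $\eta=(\eta_\ell)$ form a real vector space. For each collinear triple of $P$, the families that keep it collinear form a hyperplane, and different triples give different hyperplanes. The simple linewise perturbations correspond to the chambers of this arrangement.

A generic point of a wall between two adjacent chambers gives a system $s^0$ with exactly one collinear triple. The two chambers have the order types of $(s^0)^+$ and $-\big((-s^0)^+\big)$. Negating all slopes exchanges above and below, and so preserves $W$ up to isomorphism. By Corollary 5, the complexes of both chambers are homeomorphic to $W(s^0)$.

Any two chambers are joined by a sequence of adjacent chambers. The chamber containing $\eta_\ell(i)=-x_i^2$ has the order type of a real point set. Its complex is a $(d-1)$-sphere by Fact 1.

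**Step 2: a uniformly bounded polytope.**

For an edge $ij$ on the line $\ell$ of $P$, put
$$\delta^\varepsilon_{ij}(v)=\langle p_i^\ell-p_j^\ell,\ v_i-v_j\rangle-\det(p_i^\ell,p_j^\ell)^2 .$$
Each point has a single velocity, although its position depends on the line being considered.

Choose $\kappa$ so large that $v^*_i=\kappa p_i$ satisfies $\delta^0_{ij}(v^*)>0$ for all $ij$. Fix $v_c=v_c^*$ at the three corners $c$, which leaves an affine space of dimension $d$. In this space let
$$Y_\varepsilon=\{v:\delta^\varepsilon_e(v)\ge0\text{ for every edge }e\}.$$
For small $\varepsilon$, the point $v^*$ is interior to $Y_\varepsilon$, and the functions of the three sides are positive constants.

For an interior point $i$, the edges to the corners $c$ give three inequalities
$$\langle p_i-p_c+O(\varepsilon),\,v_i\rangle\ge-O(1).$$
The three vectors $p_i-p_c$ positively span the plane. Hence, for small $\varepsilon$, all the $Y_\varepsilon$ lie in one bounded set.

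**Step 3: for small $\varepsilon>0$, every tight set is a face of $W(s)$.**

Suppose this fails at $v\in Y_\varepsilon$. Since $s$ is simple, there is a four-element set $Q$ carrying either two crossing tight edges, or three tight edges at a common point that are not pointed.

At most one line $\ell$ of $P$ contains three or more points of $Q$. For $i\in Q$, put $q_i=p_i^\ell$ if such a line exists and contains $i$, and put $q_i=p_i$ otherwise. For small $\varepsilon$, these four real points have the same orientations as $s$ on $Q$. So the two or three offending edges are exactly those with negative coefficient $\omega_{ij}$ in Fact 2. They are tight, and therefore
$$\sum_{ij\subset Q}\omega_{ij}\,\delta^\varepsilon_{ij}(v)\ge0.\tag{2}$$

We compare (2) with Fact 2, term by term.

* If $i,j\in\ell$, then $\delta^\varepsilon_{ij}=\delta^q_{ij}$ exactly.
* For any other pair $ij$, neither triple of $Q$ containing $ij$ is collinear in $P$. Hence $\omega_{ij}=O(1)$ as $\varepsilon\to0$. By Step 2, $\delta^\varepsilon_{ij}(v)-\delta^q_{ij}(v)=O(\varepsilon)$ uniformly on $Y_\varepsilon$.

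So the left side of (2) equals $-1+O(\varepsilon)$, a contradiction. There are finitely many sets $Q$, so one bound on $\varepsilon$ serves for all.

**Step 4: every face occurs.**

At a vertex of the $d$-polytope $Y_\varepsilon$, the linear parts of the tight functions have rank $d$. By Steps 1 and 3, there are at most $d$ of them. So $Y_\varepsilon$ is simple, and its tight sets form the boundary complex of its polar.

This is a $(d-1)$-sphere contained in the $(d-1)$-sphere $W(s)$. A sphere does not embed in a proper subset of a sphere of the same dimension, so the two complexes are equal. ∎

The next lemma removes the assumption on the hull.

**Lemma 8.** *Let $s$ be a simple linewise perturbation of a non-collinear set $P$. Let $p$ be a point outside $\operatorname{conv}P$, with a new abscissa and on no line spanned by $P$. Let $\hat s$ be the linewise perturbation of $P\cup\{p\}$ extending $s$. Then the faces of $K(\hat s)$ that contain $H(s)\cup H(\hat s)$ are exactly the sets $F\cup\{e_1,e_2\}$, where $H(s)\subseteq F\in K(s)$ and $e_1,e_2$ are the two external edges at $p$.*

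*Proof.* Triples containing $p$ are oriented as in $P\cup\{p\}$, so there are exactly two external edges at $p$. The other external edges of $\hat s$ belong to $H(s)$. External edges can be added to any face, so all the listed sets are faces. It remains to show that $H(s)\cup\{pk\}$ is not a face when $pk$ is not external.

We reduce this to a real point set. Subtracting an affine function of $x$ from $\eta_\ell$ does not change the order type. So we may assume that, on each line supporting a side of $\operatorname{conv}P$, the function $\eta_\ell$ vanishes at both corners. These functions then combine into a single function $g$ on the boundary points of $P$. Extend $g$ generically to the interior points, and put $P'=\{p_i+(0,\varepsilon g(i))\}$.

For small $\varepsilon$, the set $P'\cup\{p\}$ is in general position. It agrees with $\hat s$ on every triple that contains $p$ or contains two points of one side of $\operatorname{conv}P$. Every other line of $P$ has points of $P$ strictly on both sides. It follows that $P'$ has the same external edges as $s$. Whether $H(s)\cup\{pk\}$ is a face depends only on the triples just mentioned, so we may decide it in $P'\cup\{p\}$.

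There the line $pk$ passes through the interior of $\operatorname{conv}P'$. Walk along it from $p$ to $k$. If the polygon is first met inside a side, then $pk$ crosses that side. Otherwise it is first met at a vertex, which must be $k$, and the line continues into the interior. In that case $pk$ and the two sides at $k$ are not pointed. ∎

In particular, $W(s)$ is a link in $W(\hat s)$. Also, if all maximal faces of $K(\hat s)$ have $2(n+1)-3$ elements, then all maximal faces of $K(s)$ have $2n-3$.

**Proof of Theorem B.** First let $s$ be simple. If $P$ is collinear, then $s$ comes from a real point set and Fact 1 applies.

Otherwise, add to $P$ the three corners of a large generic triangle, one at a time. Apply Proposition 7 to the enlarged set, and then apply Lemma 8 three times. This shows that $W(s)$ is polytopal, with a simple polytope $Y$ of dimension $2n-3-|H(s)|$. The facet inequalities of $Y\times\mathbb R_{\ge0}^{H(s)}$ then realize $s$.

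Now let $s$ be an arbitrary linewise perturbation, given by $(\eta_\ell)$. For small $\theta$, the functions $\eta_\ell(i)-\theta x_i^2$ give a simple linewise perturbation with the order type of $s^+$. So $s^+$ has a realization, and Proposition 6 yields one of $s$. ∎

## 5. Proof of Corollary C

Let $m=n-3$ be large. By [BGrS], there is a planar set of $m$ points with at least $t=\lfloor m(m-3)/6\rfloor+1$ lines containing exactly three points each. Surround it by a generic triangle.

Perturb $t$ of these lines independently, each in one of the two possible ways, and fix generic perturbations of all other lines. This gives $2^t$ simple order types. By Proposition 7, each has a polytope of dimension $2n-6$. We claim that at most $m!$ of them have isomorphic complexes $W$.

The minimal non-faces of size three are the non-pointed triples of edges at an interior point. Call two such triples *adjacent* if they share two edges. Adjacent triples have the same centre.

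The triples with centre $r$ are the supports of the vertices of the polytope
$$\Big\{c\ge0:\ \sum_kc_kd_{rk}=0,\ \sum_kc_k=1\Big\}.$$
Its graph is connected, and neighbouring vertices have adjacent supports. It contains a strictly positive point, because the directions at $r$ positively span the plane. So these triples form one connected component under adjacency, and their union is the set of all edges at $r$.

Consequently, an isomorphism $W(s)\to W(s')$ induces a permutation $\sigma$ of the $m$ interior points and sends each edge $ij$ between them to $\sigma(i)\sigma(j)$. Thus $s'$ and $\sigma$ determine which edges between interior points cross in $s$.

These crossings determine the $t$ choices. Indeed, take a three-point line $i<j<k$ and an interior point $l$ off it. Then $ik$ crosses $jl$ exactly when $j$ was perturbed to the side opposite to $l$. This proves the claim, and gives at least
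$$2^t/m!=2^{n^2/6-O(n\log n)}$$
combinatorial types.

On the other hand, the polytope of [RSS] for $n'$ points has dimension at least $n'-3$. To have dimension $2n-6$, it must come from at most $2n-3$ points. Its combinatorial type depends only on their order type, and there are $2^{O(n\log n)}$ realizable order types of that size [GP2]. ∎
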